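\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{\textsc{Theorem}}[section]
\newtheorem{proposition}[theorem]{\textsc{Proposition}}
\newtheorem{corollary}[theorem]{\textsc{Corollary}}
\newtheorem{lemma}[theorem]{\textsc{Lemma}}
\newtheorem{condition}[theorem]{\textsc{Condition}}
\newtheorem{notation}[theorem]{\textsc{Notation}}
\newtheorem{remark}[theorem]{\textsc{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\dom}{\mathcal{O}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Hn}[1]{\|#1\|_{H^\alpha}}
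\newcommand{\thh}{\hat\theta}
\newcommand{\tht}{\tilde\theta}
\newcommand{\tho}{\theta_\circ}
\newcommand{\go}{g_\circ}

\title{\textsc{A Short Proof of the Convergence Rates for the MAP Estimator in Nonlinear Regression with Random Design}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the penalized least squares (MAP) estimator of a parameter $\theta\in H^\alpha$ in the random design model
\[
Y=\G(\theta)(Z)+\sigma\varepsilon
\]
with a nonlinear forward map $\G$. We give a short proof of the concentration inequality and the risk bound of Siebel (2024), under the same hypotheses. The whole, possibly unbounded, parameter space is approximated by one increasing sequence of finite sets. The only probabilistic step is Markov's inequality with a union bound over these sets, and the rest is a geometric series and a comparison of two values of the objective. There is no peeling, no decomposition of the empirical process and no appeal to a maximal inequality. The resulting bound holds for all admissible regularization parameters at once, so it also covers data-dependent choices. We illustrate this with the Darcy problem.
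\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

We are given $N$ independent observations $(Y_i,Z_i)$ from the regression model
\begin{equation}\label{eq:data}
Y_i=\G(\theta)(Z_i)+\sigma\varepsilon_i,\qquad i=1,\dots,N,
\end{equation}
with random design points $Z_i$ and standard Gaussian errors $\varepsilon_i$. The unknown $\theta$ is a function on a domain $\dom\subseteq\R^d$, and the forward map $\G$ is known but nonlinear. Typically $\G(\theta)$ solves a partial differential equation whose coefficient is parametrized by $\theta$. The standard example is the \emph{Darcy problem}, in which a conductivity is to be recovered from noisy point values of a steady state; see \citet{Stuart} and \citet{Nickl} for background. A natural estimator minimizes the residual sum of squares plus a multiple of $\Hn{\theta}^2$. It is formally the maximum a posteriori (MAP) estimator for a Gaussian prior.

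Convergence rates for this estimator were obtained in the white noise model by \citet{NGW}, building on \citet{Geer00,Geer01}. Random designs were treated by \citet{NW} and \citet{BN} for globally Lipschitz forward maps. The main theorem of \citet[Theorem 2.6]{Siebel} allows the Lipschitz constants to grow polynomially and takes the smoothing order $\kappa$ of $\G$ into account. It yields the rate $N^{-2(\alpha+\kappa)/(2(\alpha+\kappa)+d)}$ for the squared prediction error and applies to the Darcy problem. More recently, \citet{SS} carried this line of analysis over to heteroscedastic and misspecified models, and \citet{Wang} studied computationally tractable alternatives to the MAP estimator.

Siebel's proof is the closest to ours, and we know of no shorter one in the literature. It changes the centre of the loss from the truth to a reference parameter and peels the parameter space into slices. On each slice it splits the empirical process into Gaussian multiplier processes, one per output coordinate, and a quadratic process. Each of these is bounded through two entropy integrals and Lemma 3.12 of \citet{NW}, which rests in turn on the generic chaining theorem for mixed tails of \citet[Theorem 3.5]{Dirksen}.

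In the present paper we prove the same theorem without these steps and without these two results. We construct finite sets $F_1\subseteq F_2\subseteq\cdots$ of regression functions, with $\log\#F_k\lesssim k$, which serve all Sobolev balls at once. On $F_k$ we use the single norm $\sqrt{N/k}\,\norm{\cdot}_2+\norm{\cdot}_\infty$. Markov's inequality shows that the centred loss is Lipschitz on $F_k$ in this norm, with constant of order $k$, for all $k$ beyond a random level $\xi$ with an exponential tail. From there on the argument is deterministic. Each $\theta$ is approximated from a level onwards \emph{that depends on its own norm}, at a cost proportional to that level. The cost grows less than quadratically in $\Hn{\theta}$, so the penalty absorbs it. This choice of starting level replaces peeling. The only external input is the classical order of the entropy numbers of Sobolev embeddings, together with two elementary rules for entropy numbers.

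The ingredients have a long history. The one telescoping sum that remains is chaining in its most elementary form. Combining it with Bernstein-type bounds in $L^2$ and $L^\infty$ goes back at least to \citet{BM} and \citet{BBM}; see \citet{Baraud} for a self-contained account. Indexing nets by their log-cardinality is the convention of \citet{Talagrand}, and \citet{Dirksen} starts the chain at a level set by the desired confidence. Letting a penalty pay for a union bound is the principle of \citet{BC} and \citet{BBM}, and deviation bounds valid over all balls of a Hilbert space appear in \citet{Geer00} and \citet{MN}. Our contribution is the arrangement described above, which reduces the complete proof to about two pages.

\medskip
\noindent\textbf{Organisation of the paper:} Section~\ref{sec:model} contains the setting, the theorem, and a pathwise inequality that implies it. Section~\ref{sec:pde} specializes to the Darcy problem. All proofs are in Section~\ref{sec:app}.

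\section{The general statistical inverse problem}\label{sec:model}

\begin{notation}[Conventions]
We write $a\vee b$ and $a\wedge b$ for maximum and minimum, and $\N=\{1,2,\dots\}$. The domain $\dom$ is fixed throughout. The letter $c$ denotes positive constants that may change between occurrences and depend only on $\dom$ and on the model constants
\[
\mathtt{P}=\{\alpha,\kappa,\eta_1,\eta_2,\gamma_1,\gamma_2,C_{\mathrm{Lip},2},C_{\mathrm{Lip},\infty},B,d,d_V,d_W,\sigma\}
\]
introduced below. They never depend on $N$, $r$, $R$, $\Theta$, $\tho$ or $\tht$.
\end{notation}

\subsection{Function spaces}

Let $\dom\subseteq\R^d$ be a bounded domain with smooth boundary, and let $V=\R^{d_V}$ and $W=\R^{d_W}$ carry the Euclidean norm $|\cdot|$. We abbreviate the Sobolev and H\"older spaces of $W$-valued functions on $\dom$ by $H^a$ and $C^\eta$. Their squared norms are the sums of the squared norms of the coordinates. The closure of the test functions in $H^a$ is $H^a_c$. Square integrable functions act on $H^\kappa$ through the $L^2$ inner product, which defines their $(H^\kappa)^*$-norm.

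Let $(\mathcal Z,\mathscr Z,\zeta)$ be a probability space. For measurable $g:\mathcal Z\to V$ put
\[
\norm{g}_2^2=\int_{\mathcal Z}|g|^2\,\mathrm d\zeta,\qquad \norm{g}_\infty=\sup_{z\in\mathcal Z}|g(z)|.
\]

\subsection{The measurement model and the estimator}

The forward map $\G$ assigns to each $\theta$ in a set $\tilde\Theta\subseteq L^2(\dom,W)$ an everywhere defined measurable function $\G(\theta):\mathcal Z\to V$. The data follow \eqref{eq:data} with a true parameter $\tho\in\tilde\Theta$, where $\sigma>0$ and the variables $Z_i\sim\zeta$ and $\varepsilon_i\sim N(0,\mathrm{Id}_V)$ are all independent. We write $\Prob$ and $\E$ for the corresponding probability and expectation.

As in \citet{Siebel}, let $\mathscr H=H^\alpha$ if $\kappa<\frac12$ and $\mathscr H=H^\alpha_c$ otherwise. Fix any nonempty set $\Theta\subseteq\tilde\Theta\cap\mathscr H$; it need not contain $\tho$. For $r>0$, a \emph{MAP estimator} $\thh$ is a maximizer over $\Theta$ of
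\[
\J_{r,N}[\theta]=-\frac{1}{2\sigma^2N}\sum_{i=1}^N|Y_i-\G(\theta)(Z_i)|^2-\frac{r^2}{2}\Hn{\theta}^2 .
\]
Its performance is measured by
\[
\dd_r^2(\theta,\tho)=\norm{\G(\theta)-\G(\tho)}_2^2+r^2\Hn{\theta}^2 .
\]
Our statements concern every maximizer that exists. If $\thh$ is not selected measurably, they hold for outer probability and outer expectation.

\subsection{The convergence rate result}

\begin{condition}[Forward map]\label{cond}
There are $\kappa,\gamma_1,\gamma_2,\eta_1,\eta_2\ge0$ and finite constants $C_{\mathrm{Lip},2}$, $B$, $C_{\mathrm{Lip},\infty}$ such that, for all $\theta,\theta'\in\tilde\Theta\cap\mathscr H$,
\begin{align}
\norm{\G(\theta)-\G(\theta')}_2&\le C_{\mathrm{Lip},2}\big(1+\Hn{\theta}^{\gamma_1}\vee\Hn{\theta'}^{\gamma_1}\big)\norm{\theta-\theta'}_{(H^\kappa)^*},\tag{C1}\label{C1}\\
\sup\nolimits_{\vartheta\in\tilde\Theta}\norm{\G(\vartheta)}_\infty&\le B,\tag{C2}\label{C2}\\
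\norm{\G(\theta)-\G(\theta')}_\infty&\le C_{\mathrm{Lip},\infty}\big(1+\norm{\theta}_{C^{\eta_1}}^{\gamma_2}\vee\norm{\theta'}_{C^{\eta_1}}^{\gamma_2}\big)\norm{\theta-\theta'}_{C^{\eta_2}}.\tag{C3}\label{C3}
\end{align}
Moreover,
\begin{equation}\label{eq:alpha}
\alpha>\max\Big\{(\eta_1\vee\eta_2)+\big(d\vee\tfrac d2(1+\gamma_2)\big),\ \tfrac d2\gamma_1-\kappa\Big\}.
\end{equation}
\end{condition}

These are the hypotheses of \citet[Theorem 2.6]{Siebel}. The next statement is that theorem, with one assumption removed and the prefactor in i) equal to one.

\begin{theorem}[Concentration inequality]\label{thm:main}
Assume Condition~\ref{cond}.
\begin{enumerate}[label=\roman*)]
\item For each $\bar c\ge1$ there is $c_1=c_1(\bar c,\mathtt P)$ with the following property. If
\begin{equation}
R\ge r\ge N^{-1/2}\qquad\text{and}\qquad R^{-1+\frac{d\gamma_1}{2(\alpha+\kappa)}}\,r^{-\frac{d(1+\gamma_1)}{2(\alpha+\kappa)}}\le N^{1/2},\tag{C4}\label{C4}
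\end{equation}
then every MAP estimator $\thh$ and every $\tht\in\Theta$ satisfy
\[
\Prob\Big(\dd_r^2(\thh,\tho)\ge c_1\big(\dd_r^2(\tht,\tho)+R^2\big)\Big)\le \exp(-\bar cNR^2).
\]
\item There is $c_2=c_2(\mathtt P)$ such that, whenever $r^{-1}\vee r^{-1-\frac{d}{2(\alpha+\kappa)}}\le N^{1/2}$, every MAP estimator satisfies
\[
\E\,\dd_r^2(\thh,\tho)\le c_2\inf_{\tht\in\Theta}\Big\{\norm{\G(\tht)-\G(\tho)}_2^2+r^2\big(1+\Hn{\tht}^2\big)+\frac1N\Big\}.
\]
\end{enumerate}
\end{theorem}

Both parts follow from one inequality, in which all randomness is carried by a single variable.

\begin{proposition}[Pathwise oracle inequality]\label{prop:path}
Assume Condition~\ref{cond}. There are a constant $c_0=c_0(\mathtt P)$ and a random variable $\xi\ge0$ with $\Prob(\xi\ge x)\le e^{-x}$ for all $x>0$ such that, on the event $\{\xi<\infty\}$,
\[
\dd_r^2(\thh,\tho)\le c_0\Big(\dd_r^2(\tht,\tho)+R^2+\frac{\xi}{N}\Big)
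\]
holds simultaneously for all $(r,R)$ satisfying \eqref{C4}, all maximizers $\thh$ of $\J_{r,N}$ over $\Theta$, and all $\tht\in\Theta$.
\end{proposition}

\begin{corollary}[Consistency]\label{cor:rate}
Assume Condition~\ref{cond}, and let $\tho\in\Theta$ with $\Hn{\tho}\le L$. Put $r_N=N^{-\frac{\alpha+\kappa}{2(\alpha+\kappa)+d}}$ and let $\hat r\in[r_N,Mr_N]$ for a constant $M\ge1$, where $\hat r$ may depend on the data. Then every maximizer $\thh$ of $\J_{\hat r,N}$ over $\Theta$ satisfies
\[
\E\norm{\G(\thh)-\G(\tho)}_2^2\le c_0\big(M^2(1+L^2)+1\big)N^{-\frac{2(\alpha+\kappa)}{2(\alpha+\kappa)+d}}.
\]
\end{corollary}

\begin{remark}[Hypotheses]\mbox{}
\begin{enumerate}[label=\roman*)]
\item Siebel's statement of i) also assumes $(R/r)^{d(1+\gamma_2)/(\alpha-\eta_2)}\le NR^2$, his condition (C5). This is automatic, since the exponent is less than $2$ and $1\le R/r\le\sqrt NR$.
\item The proof uses only $\Theta\subseteq H^\alpha$, and not the boundary condition in $\mathscr H$.
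\item Of the Gaussian noise we use only that it is centred, is independent of the design, and has the finite exponential moment $a$ in the proof of Lemma~\ref{lem:union}.
\end{enumerate}
\end{remark}

\section{Application: the Darcy problem}\label{sec:pde}

Let $V=W=\R$, let $\mathcal Z=\dom$ have volume one, and let $\zeta$ be Lebesgue measure. Fix $f_{\min}\in(0,1)$ and a smooth bijection $\Psi:\R\to(f_{\min},\infty)$ with $\Psi(0)=1$, $\Psi'>0$ and bounded derivatives of all positive orders. For an integer $\alpha>1+\frac52d$ and $\theta\in\Theta=\tilde\Theta=H^\alpha_c$, let $\G(\theta)$ be the solution $u$ of
\[
\operatorname{div}\big((\Psi\circ\theta)\nabla u\big)=\phi\ \text{ on }\dom,\qquad u=0\ \text{ on }\partial\dom,
\]
where $\phi$ is a known smooth source. By \citet{NGW}, \eqref{C1} holds with $\kappa=1$ and $\gamma_1=4$, and \eqref{C2} holds. By \citet[Section 4.2]{Siebel}, \eqref{C3} holds with $\eta_1=\eta_2=1$ and $\gamma_2=4$. These PDE estimates are quoted for this example only and play no part in our proofs.

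With these values \eqref{eq:alpha} reads $\alpha>1+\frac52d$. Corollary~\ref{cor:rate} therefore gives
\[
\sup_{\Hn{\tho}\le L}\E\norm{\G(\thh)-\G(\tho)}_{L^2(\dom)}^2\lesssim N^{-\frac{2(\alpha+1)}{2(\alpha+1)+d}}.
\]
This is Siebel's prediction rate, now for any rule that selects the regularization parameter from $[r_N,Mr_N]$.

\section{Appendix}\label{sec:app}

\subsection{Proofs of Section~\ref{sec:model}}

Write $\go=\G(\tho)$, $s_1=(\alpha+\kappa)/d$ and $s_2=(\alpha-\eta_2)/d$. From \eqref{eq:alpha} we have $H^\alpha\hookrightarrow C^{\eta_1}$ and
\begin{equation}\label{eq:exps}
s_1\ge s_2>1,\qquad \beta:=\max\Big\{\frac{2+2\gamma_1}{2s_1+1},\ \frac{1+\gamma_2}{s_2},\ 1\Big\}<2 .
\end{equation}
The proof uses three objects. For a bounded measurable $g:\mathcal Z\to V$, $k\in\N$ and $\rho\ge1$, let
\begin{align*}
\nu(g)&=\sum_{i=1}^N\big(|Y_i-g(Z_i)|^2-|Y_i-\go(Z_i)|^2\big)-N\norm{g-\go}_2^2,\\
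\norm{g}_{(k)}&=\sqrt{N/k}\,\norm{g}_2+\norm{g}_\infty,\\
K(\rho)&=\max\Big\{\big(N\rho^{2+2\gamma_1}\big)^{\frac1{2s_1+1}},\ \rho^{\frac{1+\gamma_2}{s_2}},\ \rho\Big\}.
\end{align*}
The process $\nu$ is centred and $\nu(\go)=0$. The norms $\norm{\cdot}_{(k)}$ decrease in $k$. The number $K_\theta:=K(1\vee\Hn{\theta})\ge1$ is the level from which we approximate $\theta$.

\begin{lemma}[One sieve for all radii]\label{lem:sieve}
There are sets $\go\in F_1\subseteq F_2\subseteq\dots\subseteq\{\go\}\cup\G(\Theta)$ with $\#F_k\le e^{4d_Wk}$ such that, for every $\theta\in\Theta$ and every integer $k\ge K_\theta$, some $h\in F_k$ satisfies
\[
\norm{\G(\theta)-h}_{(k)}\le c\,(K_\theta/k)^{s_2}.
\]
\end{lemma}

\begin{proof}
By the classical entropy bounds (Lemma~\ref{lem:cover}), the unit ball of $H^\alpha$ is the union of a family $\mathcal S_k$ of at most $8^{d_Wk}$ sets, each of diameter at most $ck^{-s_1}$ in $(H^\kappa)^*$ and at most $ck^{-s_2}$ in $C^{\eta_2}$. Whenever a dilate $mS$, with $m\in\N$ and $S\in\bigcup_l\mathcal S_l$, meets $\Theta$, fix a point $\theta_{m,S}\in\Theta\cap mS$. Let
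\[
F_k=\{\go\}\cup\big\{\G(\theta_{m,S}):\ m\le k,\ S\in\mathcal S_1\cup\dots\cup\mathcal S_k,\ \Theta\cap mS\neq\emptyset\big\}.
\]
Then $\#F_k\le1+k^28^{d_Wk}\le e^{4d_Wk}$.

Given $\theta$ and $k\ge K_\theta$, put $\rho=1\vee\Hn{\theta}$ and $m=\lceil\rho\rceil\le k\wedge2\rho$. Choose $S\in\mathcal S_k$ with $\theta\in mS$, and let $h=\G(\theta_{m,S})\in F_k$. Both $\theta$ and $\theta_{m,S}$ lie in $mS$ and so have $H^\alpha$-norm at most $2\rho$. Hence \eqref{C1} and \eqref{C3} give
\[
\norm{\G(\theta)-h}_{(k)}\le c\sqrt{N/k}\,\rho^{1+\gamma_1}k^{-s_1}+c\rho^{1+\gamma_2}k^{-s_2}\le c(K_\theta/k)^{s_1+1/2}+c(K_\theta/k)^{s_2}.
\]
The claim follows because $K_\theta/k\le1$ and $s_1\ge s_2$.
\end{proof}

\begin{lemma}[The union bound]\label{lem:union}
There is a random variable $\xi\in\{0,1,\dots,\infty\}$ with $\Prob(\xi\ge x)\le e^{-x}$ for all $x>0$ such that
\begin{equation}\label{eq:lip}
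|\nu(g)-\nu(h)|\le c\,k\norm{g-h}_{(k)}\qquad\text{for all }g,h\in F_k
\end{equation}
holds for every $k>\xi$.
\end{lemma}

\begin{proof}
Fix $k$ and distinct $g,h\in F_k$. For one observation $Y=\go(Z)+\sigma\varepsilon$, put
\[
U=\frac{|Y-g(Z)|^2-|Y-h(Z)|^2}{\norm{g-h}_{(k)}},\qquad A=4B+2\sigma|\varepsilon|,\qquad a=\E[A^2e^A]<\infty .
\]
By \eqref{C2}, $|U|\le A\,|g(Z)-h(Z)|/\norm{g-h}_{(k)}\le A$. Since $e^u\le1+u+u^2e^{|u|}$ and $A$ is independent of $Z$,
\[
\E e^U\le1+\E U+a\,\frac{\norm{g-h}_2^2}{\norm{g-h}_{(k)}^2}\le\exp\Big(\E U+\frac{ak}{N}\Big).
\]
The ratio $(\nu(g)-\nu(h))/\norm{g-h}_{(k)}$ is a sum of $N$ independent copies of $U-\E U$, so its exponential has mean at most $e^{ak}$. By Markov's inequality, the ratio exceeds $(a+8d_W+2)k$ with probability at most $e^{-(8d_W+2)k}$. There are at most $e^{8d_Wk}$ ordered pairs in $F_k$. Thus \eqref{eq:lip}, with $c=a+8d_W+2$, fails at level $k$ with probability at most $e^{-2k}$.

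Let $\xi$ be the supremum of the levels at which it fails, and $\xi=0$ if there are none. For $x>0$ we get $\Prob(\xi\ge x)\le\sum_{k\ge\lceil x\rceil}e^{-2k}\le e^{-x}$.
\end{proof}

This completes the probabilistic part. In the next two proofs we fix an outcome with $\xi<\infty$.

\begin{lemma}[Uniform deviation bound]\label{lem:dev}
For every $\theta\in\Theta$,
\[
|\nu(\G(\theta))|\le\tfrac N2\norm{\G(\theta)-\go}_2^2+c\,(K_\theta+\xi).
\]
\end{lemma}

\begin{proof}
Let $g=\G(\theta)$ and $k=\lceil K_\theta\rceil+\xi$, so that $\xi<k\le2K_\theta+\xi$. For each $j\ge0$, Lemma~\ref{lem:sieve} provides $h_j\in F_{2^jk}$ with $\norm{g-h_j}_{(2^jk)}\le c2^{-js_2}$. The triangle inequality, the monotonicity of the norms and \eqref{C2} give
\[
\norm{h_0-\go}_{(k)}\le\sqrt{N/k}\,\norm{g-\go}_2+c,\qquad\norm{h_{j+1}-h_j}_{(2^{j+1}k)}\le c2^{-js_2}.
\]
As $h_j\to g$ uniformly, $\nu(h_j)\to\nu(g)$. We apply \eqref{eq:lip} to $h_0,\go\in F_k$ and to $h_j,h_{j+1}\in F_{2^{j+1}k}$, and obtain
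\[
|\nu(g)|\le|\nu(h_0)-\nu(\go)|+\sum_{j\ge0}|\nu(h_{j+1})-\nu(h_j)|\le c\sqrt{Nk}\,\norm{g-\go}_2+ck\sum_{j\ge0}2^{j(1-s_2)}.
\]
The series converges because $s_2>1$. Finally, $c\sqrt{Nk}\,\norm{g-\go}_2\le\frac N2\norm{g-\go}_2^2+\frac{c^2}{2}k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:path}]
Let $(r,R)$ satisfy \eqref{C4}. We first note that
\begin{equation}\label{eq:crit}
K(R/r)\le NR^2 .
\end{equation}
Indeed, raising the last inequality in \eqref{C4} to the power $4s_1$ and multiplying by $NR^{4s_1+2}$ gives $N(R/r)^{2+2\gamma_1}\le(NR^2)^{2s_1+1}$. This bounds the first term in $K(R/r)$. The other two terms are at most $(R/r)^2\le NR^2$.

For $\theta\in\Theta$ put $t=1\vee(r\Hn{\theta}/R)$, so that $1\vee\Hn{\theta}\le tR/r$. The function $K$ is increasing and $K(t\rho)\le t^\beta K(\rho)$, so \eqref{eq:crit} gives $K_\theta\le t^\beta NR^2$. Let $c$ be the constant of Lemma~\ref{lem:dev}. Since $\beta<2$, there is $c'=c'(\mathtt P)$ with $ct^\beta\le\frac{\sigma^2}{2}t^2+c'$ for all $t\ge1$. Also $t^2R^2\le R^2+r^2\Hn{\theta}^2$. Lemma~\ref{lem:dev} therefore yields, for all $\theta\in\Theta$,
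\begin{equation}\label{eq:half}
|\nu(\G(\theta))|\le\tfrac N2Q(\theta)+c\,(NR^2+\xi),\qquad Q(\theta):=\norm{\G(\theta)-\go}_2^2+\sigma^2r^2\Hn{\theta}^2 .
\end{equation}

Up to a term that does not depend on $\theta$, the quantity $-2\sigma^2N\J_{r,N}[\theta]$ equals $NQ(\theta)+\nu(\G(\theta))$. Hence
\[
NQ(\thh)+\nu(\G(\thh))\le NQ(\tht)+\nu(\G(\tht)).
\]
Using \eqref{eq:half} on both sides, we find
\[
Q(\thh)\le3Q(\tht)+4c\,(R^2+\xi/N).
\]
This is the claim, because $(1\wedge\sigma^2)\,\dd_r^2(\cdot,\tho)\le Q\le(1\vee\sigma^2)\,\dd_r^2(\cdot,\tho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
i) Take $c_1=(2+\bar c)c_0$. By Proposition~\ref{prop:path}, the event in question is contained in $\{\xi\ge\bar cNR^2\}$, which has probability at most $\exp(-\bar cNR^2)$.

ii) The assumption on $r$ is \eqref{C4} with $R=r$. Take expectations in Proposition~\ref{prop:path}, use $\E\xi\le1$, and take the infimum over $\tht$.
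\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
The pair $(r,r)$ satisfies \eqref{C4} for every $r\ge r_N$. Proposition~\ref{prop:path} with $r=R=\hat r$ and $\tht=\tho$ thus gives, almost surely,
\[
\norm{\G(\thh)-\go}_2^2\le c_0\big((1+L^2)M^2r_N^2+\xi/N\big).
\]
Now take expectations and use $\E\xi/N\le1/N\le r_N^2$.
\end{proof}

\subsection{Auxiliary results}

For a bounded linear operator $T$ between Banach spaces, the entropy number $e_k(T)$ is the infimum of all $\delta>0$ such that $2^{k-1}$ balls of radius $\delta$ cover the image of the unit ball. We use two textbook facts from \citet[Sections 3.3 and 1.3]{ET}.
\begin{enumerate}[label=(E\arabic*)]
\item For scalar functions on $\dom$, with constants independent of $k$,
\begin{align*}
e_k\big(H^b\hookrightarrow L^2\big)&\lesssim k^{-b/d}&&\text{if }b\ge0,\\
e_k\big(H^b\hookrightarrow C^\eta\big)&\lesssim k^{-(b-\eta)/d}&&\text{if }\eta\ge0\text{ and }b>\eta+\tfrac d2 .
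\end{align*}
These are the bounds for Besov embeddings, applied with $H^b=B^b_{2,2}$, $L^2=B^0_{2,2}$ and $B^\eta_{\infty,1}\hookrightarrow C^\eta$. The case $b=0$ is trivial.
\item One has $e_{2k-1}(T_2T_1)\le e_k(T_2)e_k(T_1)$. An operator between Hilbert spaces has the same entropy numbers as its adjoint.
\end{enumerate}

\begin{lemma}[Covering the Sobolev ball]\label{lem:cover}
For each $k\in\N$, the unit ball of $H^\alpha$ is a union of at most $8^{d_Wk}$ sets, each of diameter at most $ck^{-s_1}$ in $(H^\kappa)^*$ and at most $ck^{-s_2}$ in $C^{\eta_2}$.
\end{lemma}

\begin{proof}
Let first $d_W=1$. In the factorization $H^\alpha\hookrightarrow L^2\hookrightarrow(H^\kappa)^*$, the second map is the adjoint of $H^\kappa\hookrightarrow L^2$. By (E1) and (E2), $e_{2k-1}(H^\alpha\hookrightarrow(H^\kappa)^*)\le ck^{-s_1}$. So $4^k$ balls of radius $ck^{-s_1}$ in $(H^\kappa)^*$ cover the unit ball of $H^\alpha$. By (E1), so do $2^k$ balls of radius $ck^{-s_2}$ in $C^{\eta_2}$. The intersections of a ball of each kind with the unit ball are the required sets. For general $d_W$, take Cartesian products over the coordinates and intersect with the unit ball. This multiplies the diameter bounds by $\sqrt{d_W}$.
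\end{proof}

\end{document}
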